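\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\SR}{\mathtt{SR}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Bsym}{B_{\mathrm{sym}}}

\begin{document}

\title[Symmetric homology by averaging]{Symmetric homology is representation homology:\\ a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest and Ramadoss proved that, over a field of characteristic $0$, the symmetric homology of an associative algebra is isomorphic, as a graded algebra, to its one-dimensional representation homology. We give a short direct proof. The standard complex for representation homology is the quotient of the standard complex for symmetric homology by finite groups of permutations. The quotient map is multiplicative, and averaging over these groups gives an explicit homotopy inverse. The argument uses no topology, no $E_\infty$-structures and no prior computation of symmetric homology.
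\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{S1}

The cyclic homology of an algebra $A$ over a commutative ring $k$ has two classical descriptions, both due to A.~Connes (see \cite[Theorems 6.2.8 and 2.1.5]{L}). The first is the formula
$$
\HC_*(A)\,=\,\Tor_*^{\Delta C^{\rm op}}(k,\,B^{\rm cyc}A)\,,
$$
valid for every $k$. The second requires $\Q\subseteq k$ and says that $\HC_*(A)$ is the homology of the quotient of the Hochschild complex by the cyclic groups. Using the symmetric category $\Delta S$ of \cite{FL}, Z.~Fiedorowicz \cite{F} modelled on the first description his definition of \emph{symmetric homology},
\begin{equation}\label{HS}
\HS_*(A)\,:=\,\Tor_*^{\Delta S}(k,\,\Bsym A)\,,
\end{equation}
and S.~Ault \cite{Au2} later equipped $\HS_*(A)$ with a graded commutative product. In this note we show that the second description also has a symmetric counterpart, and that it gives a simple proof of the main theorem of \cite{BR1}.

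To state that theorem, let $k$ be a field and let $R\to A$ be a semi-free simplicial resolution. The one-dimensional \emph{representation homology} of $A$, introduced in \cite{BKR}, is the graded algebra $\HR_*(A,k):=\pi_*(R_{\ab})$, where $R_{\ab}$ is the largest commutative quotient of $R$. Multiplication of tensor factors maps $\Bsym R$ to the constant $\Delta S$-module $R_{\ab}$, and so defines a natural map
\begin{equation}\label{SR}
\SR(A)_*:\ \HS_*(A)\,\cong\,\HS_*(R)\,\longrightarrow\,\HR_*(A,k)\,.
\end{equation}

\begin{theorem}[{\cite[Theorems 1.1 and 3.1]{BR1}}]\label{T1}
Let $k$ be a field of characteristic $0$, and let $A$ be a $k$-algebra or, more generally, a simplicial $k$-algebra. Then \eqref{SR} is an isomorphism of graded commutative algebras.
\end{theorem}

The original proof rests on a computation of the symmetric homology of tensor algebras \cite[Proposition 3.2]{BR1}. This is done in two ways: through rational homotopy theory, and through the topological Lemmas 33 and 36 of \cite{Au1}. Multiplicativity is then deduced from Ault's $E_\infty$-structure. Two more general approaches appeared in 2026. Angelini-Knoll, Chan, Gerhardt, Merling and P\'eroux \cite{ACGMP} work with $\infty$-operads and identify the topological symmetric homology of a ring spectrum with the free $E_\infty$-ring that it generates. Berest and Ramadoss \cite{BR2} show that, over any ring, $\HS_*(A)$ is the homology of the bar construction $B(D,T,A)$, where $T$ is the tensor algebra monad and $D$ is the Barratt--Eccles monad; they recover Theorem~\ref{T1} in \cite[Corollary 6.12]{BR2}. Theirs is the most elementary earlier argument that we know. It compares the undercategories of the augmented category $\Delta S_+$ with the Barratt--Eccles operad as operadic bimodules, deduces the result for tensor algebras, and reaches $A$ by a zigzag through a resolution. To get to representation homology, one must then pass from $D$ to the symmetric algebra monad $S$.

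We compare the two theories directly. Each is computed by a standard simplicial algebra. For symmetric homology it is the algebra $C(A)$ of chains on $\Delta S_+$, and for representation homology it is the abelianized cotriple resolution $K(A)$:
$$
C_q(A)\,=\bigoplus_{n_0\to\cdots\to n_q}A^{\otimes n_0}\,,\qquad\quad K_q(A)\,=\,S\,T^qA\,.
$$
Both are spanned by forests with $q+1$ levels, in which the children of each vertex are linearly ordered and the vertices of level $0$ are decorated by elements of $A$. The only difference is that in $C_q(A)$ the vertices of each level are numbered. Erasing the numbers gives a map $C(A)\to K(A)$, and averaging over all numberings gives a map back.

\begin{theorem}\label{T2}
For any algebra $A$ over a commutative ring $k$, there is a natural homomorphism of simplicial algebras
$$
\varphi:\ C(A)\,\longrightarrow\,K(A)
$$
that identifies $K_q(A)$ with the quotient of $C_q(A)$ by the groups $\Sigma_{n_0}\times\dots\times\Sigma_{n_q}$. If $\Q\subseteq k$, then $\varphi$ is a chain homotopy equivalence.
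\end{theorem}

Theorem~\ref{T2} already gives an algebra isomorphism $\HS_*(A)\cong\HR_*(A,k)$ over a field of characteristic $0$. It then follows by naturality that this isomorphism is the map \eqref{SR}. From the theory of symmetric homology we take only the definitions. The other inputs are the standard complex for $\Tor$ over a small category and the Eilenberg--Zilber and K\"unneth theorems.

\begin{remark}
The ingredients have classical sources. Our averaging argument is the version for categories of the fact that a bar complex may be formed relative to a separable subalgebra (see \cite{H} and \cite[Theorem 1.2.13]{L}). Trees with levels are a familiar description of simplicial bar constructions of operads (see \cite{Fr}). Formula \eqref{words} below is the usual description of the tensor powers of a free algebra, and versions of it underlie the computations for tensor algebras in \cite{Au1, Au2, BR2}. The existence of an isomorphism $\HS_*(A)\cong\pi_*K(A)$ for $\Q\subseteq k$ can also be deduced from \cite[Theorem 1.1]{BR2}. What we believe to be new is the proof, which obtains it from a single quotient map.
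\end{remark}

\begin{remark}
Our argument does not give the integral results of \cite{ACGMP, BR2}. The hypothesis $\Q\subseteq k$ in Theorem~\ref{T2} cannot be dropped: for $k=\mathbb{F}_2$ one has $\HS_1(k[t])\neq 0$ by \cite[Example 1.2]{BR2}, whereas $\pi_1K(k[t])=0$.
\end{remark}

Section~\ref{S2} recalls the complexes $C(A)$ and $K(A)$. It includes proofs of the two known facts that they compute $\HS_*(A)$ and $\HR_*(A,k)$. Section~\ref{S3} constructs $\varphi$ and its homotopy inverse, and then deduces Theorem~\ref{T1}.

\subsection*{Notation and conventions}
Algebras are associative and unital, and $\otimes$ means $\otimes_k$. We write $TV$ and $SV$ for the tensor and symmetric algebras of a $k$-module $V$, and $T^q$ for the $q$-th iterate of the functor $T$. For a simplicial module, $\pi_*$ is the homology of the differential $\partial=\sum(-1)^id_i$, and a weak equivalence is a map inducing an isomorphism on $\pi_*$. For a simplicial algebra, $\pi_*$ is a unital graded algebra under the shuffle product.

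A functor from algebras to simplicial modules is extended to simplicial algebras by applying it degreewise and taking the diagonal. By the Eilenberg--Zilber theorem \cite[Theorem 8.5.1]{W}, the diagonal of a bisimplicial module has the same homology as its total complex. Hence:
\begin{itemize}
\item[$(*)$] a map of bisimplicial modules that is a weak equivalence on every row, or on every column, is a weak equivalence on diagonals.
\end{itemize}

\section{Preliminaries}\label{S2}

\subsection{Symmetric bar construction}\label{S2.1}
We use the tensor notation of \cite[Section 1.1]{Au1}. The objects of $\Delta S_+$ are the integers $n\ge0$; the object $n$ is traditionally written $[n-1]$. A morphism $f:n\to m$ is an $m$-tuple $(X_1,\dots,X_m)$ of possibly empty words in the letters $x_1,\dots,x_n$ such that every letter occurs exactly once in the tuple. Morphisms are composed by substituting words for letters. The automorphism group of $n$ is the symmetric group $\Sigma_n$, and $\Delta S$ is the full subcategory on the objects $n\ge1$. Writing two tuples side by side, with the letters of the second one shifted, defines a strict monoidal product $f\sqcup g$ with unit object $0$.

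For an algebra $A$, the functor $\Bsym A$ sends $n$ to $A^{\otimes n}$ and $f=(X_1,\dots,X_m)$ to the map
$$
f_*:\ a=a_1\otimes\dots\otimes a_n\ \longmapsto\ X_1(a)\otimes\dots\otimes X_m(a)\,,
$$
where $X_j(a)\in A$ is the value of the word $X_j$ at $x_i=a_i$. An element $\sigma\in\Sigma_n$ just permutes the tensor factors, and we write $\sigma a$ for $\sigma_*a$.

\subsection{The standard complex}\label{S2.2}
Let $C_q(A)$ be the direct sum of copies of $A^{\otimes n_0}$ indexed by the chains
$$
n_0\xrightarrow{\ f_1\ }n_1\xrightarrow{\ f_2\ }\cdots\xrightarrow{\ f_q\ }n_q
$$
in $\Delta S_+$. We denote its generators by $(a;f_1,\dots,f_q)$, with $a\in A^{\otimes n_0}$. The degeneracy $s_i$ inserts $\id_{n_i}$, and the face $d_i$ deletes the object $n_i$:
$$
d_i(a;f_1,\dots,f_q)=
\begin{cases}
((f_1)_*a;\,f_2,\dots,f_q) & i=0,\\
(a;\,f_1,\dots,f_{i+1}f_i,\dots,f_q) & 0<i<q,\\
(a;\,f_1,\dots,f_{q-1}) & i=q.
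\end{cases}
$$
This simplicial module is a simplicial algebra under the product
\begin{equation}\label{prod}
(a;f_1,\dots,f_q)\cdot(b;g_1,\dots,g_q)\,=\,(a\otimes b;\,f_1\sqcup g_1,\dots,f_q\sqcup g_q)\,.
\end{equation}

There is no morphism from $n\ge1$ to $0$, so the chains with $n_0\ge1$ are exactly the chains in $\Delta S$. They span a simplicial submodule $C'(A)\subseteq C(A)$. This is the standard complex for the $\Tor$-groups \eqref{HS}, so $\pi_*C'(A)=\HS_*(A)$ (see \cite[Appendix II.3]{GZ}). The next lemma is due to Ault \cite[Theorem 31]{Au1}; here is a quick proof.

\begin{lemma}\label{L1}
The inclusion $C'(A)\to C(A)$ is a weak equivalence.
\end{lemma}

\begin{proof}
By \eqref{prod}, $C'(A)$ is a two-sided ideal, so $\pi_*[C(A)/C'(A)]$ is a unital graded algebra. Let $u$ be the unique morphism $0\to1$. One face of the $1$-simplex $(1;u)$ is the unit $1\in A^{\otimes0}$ of $C_0(A)$, and the other is $1_A\in A^{\otimes1}\subseteq C'_0(A)$. Thus $1=0$ in $\pi_*[C(A)/C'(A)]$, and this algebra vanishes.
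\end{proof}

Hence $\HS_*(A)=\pi_*C(A)$ for all algebras and, by $(*)$, for all simplicial algebras. The product on $\HS_*(A)$ is the one induced by \eqref{prod}. Indeed, Ault defines it through an action of the Barratt--Eccles operad on $C(A)$, in which the vertex $\id\in\Sigma_2$ acts by \eqref{prod} \cite[Sections 3 and 4]{Au2}. The rest of that action plays no role here.

\subsection{Representation homology}\label{S2.3}
Let $\eta_V:V\to TV$ be the inclusion of generators and, for an algebra $B$, let $\mu_B:TB\to B$ be the multiplication map. The cotriple resolution of $A$ (see \cite[Section 8.6]{W}) is the simplicial algebra with $q$-simplices $T^{q+1}A$ and operators
\begin{equation}\label{cotriple}
d_i=T^{q-i}(\mu_{T^iA})\,,\qquad s_i=T^{q+1-i}(\eta_{T^iA})\,,\qquad 0\le i\le q\,.
\end{equation}
We denote its abelianization by $K(A)$, so that $K_q(A)=ST^qA$. Multiplying all entries together gives an augmentation $\varepsilon:K(A)\to A_{\ab}$.

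Recall that a semi-free resolution is a weak equivalence of simplicial algebras $R\to A$ in which every $R_p$ is a tensor algebra, on generators that are preserved by the degeneracies. The following is the standard fact that $K(A)$ computes $\HR_*(A,k)$.

\begin{lemma}\label{L2}
Let $k$ be a field of characteristic $0$ and $R\to A$ a semi-free resolution. Then both maps $K(A)\leftarrow K(R)\xrightarrow{\varepsilon}R_{\ab}$ are weak equivalences.
\end{lemma}

\begin{proof}
The functors $T$ and $S$ preserve weak equivalences of simplicial vector spaces, by the K\"unneth theorem and the exactness of $\Sigma_n$-coinvariants. So $ST^qR\to ST^qA$ is a weak equivalence for each $q$. Next, if $R_p=TV$, the augmented simplicial module $K(TV)\to SV$ is contracted by the extra degeneracy $ST^{q+1}(\eta_V):K_q(TV)\to K_{q+1}(TV)$, where $q\ge-1$ and $K_{-1}(TV)=SV$. Now apply $(*)$ to each of the two maps.
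\end{proof}

Finally, we write \eqref{SR} in terms of standard complexes. By its definition in \cite[Proposition 3.1]{BR1}, it comes from the canonical map from the derived tensor product $k\otimes^{\mathbf L}_{\Delta S}\Bsym R$ to the ordinary one, which multiplication identifies with $R_{\ab}$. On $C'(R)$ this canonical map is
$$
c:\ (r_1\otimes\dots\otimes r_{n_0};\,f_1,\dots,f_q)\ \longmapsto\ \overline{r_1\cdots r_{n_0}}\ \in\,R_{\ab}\,,
$$
and the same formula defines $c$ on all of $C(R)$. Thus $\SR(A)_*$ is the map induced on $\pi_*$ by
\begin{equation}\label{zigzag}
C(A)\,\longleftarrow\,C(R)\,\xrightarrow{\ c\ }\,R_{\ab}\,.
\end{equation}

\section{Proofs of Main Results}\label{S3}

\subsection{The comparison map}\label{S3.1}
Let $k$ be any commutative ring. For a morphism $f:n\to m$ and a $k$-module $V$, evaluating the words of $f$ in $TV$ gives a map
$$
\hat f\,:=\,f_*\circ\eta_V^{\otimes n}:\ V^{\otimes n}\longrightarrow(TV)^{\otimes m}\,.
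$$
This map is natural in $V$ and satisfies
\begin{equation}\label{hat}
\mu_B^{\otimes m}\,\hat f=f_*\,,\qquad g_*\hat f=\widehat{gf}\,,\qquad \widehat{\id_n}=\eta_V^{\otimes n}\,,\qquad \widehat{f\sqcup g}=\hat f\otimes\hat g\,,
\end{equation}
where in the first identity $V=B$ is an algebra. Writing $\pr:W^{\otimes n}\to SW$ for the canonical map, we define
$$
\varphi(a;f_1,\dots,f_q)\,:=\,\pr\big(\hat f_q\cdots\hat f_1\,a\big)\ \in\,ST^qA\,.
$$
For example, if $q=1$ and $f=(x_3x_1,\,x_2)$, then $\varphi(a_1\otimes a_2\otimes a_3;f)$ is the product in $S(TA)$ of the two elements $a_3\otimes a_1$ and $a_2$ of $TA$.

The group $G=\Sigma_{n_0}\times\dots\times\Sigma_{n_q}$ acts on the span of the chains with objects $n_0,\dots,n_q$ by
\begin{equation}\label{action}
\sigma\cdot(a;f_1,\dots,f_q)=(\sigma_0a;\,f_1^\sigma,\dots,f_q^\sigma)\,,\qquad f_j^\sigma:=\sigma_j\,f_j\,\sigma_{j-1}^{-1}\,.
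\end{equation}

\begin{proposition}\label{P1}
The map $\varphi$ is a homomorphism of simplicial algebras. It identifies $K_q(A)$ with the coinvariants of the actions \eqref{action} on $C_q(A)$.
\end{proposition}

\begin{proof}
Multiplicativity follows from the last identity in \eqref{hat}. For $i<q$, the face $d_i$ of $K_q(A)$ is $ST^{q-1-i}(\mu_{T^iA})$. By naturality it moves past $\pr\,\hat f_q\cdots\hat f_{i+2}$, and then turns $\hat f_{i+1}$ into $(f_{i+1})_*$. Since $(f_{i+1})_*\hat f_i=\widehat{f_{i+1}f_i}$ for $i\ge1$, this gives $d_i\varphi=\varphi d_i$. In the same way, $s_i$ moves past $\pr\,\hat f_q\cdots\hat f_{i+1}$ and inserts $\widehat{\id_{n_i}}$. For the last face we have $d_q\,\pr\,\hat f_q=\pr$, because each letter occurs in $f_q$ exactly once. Thus $\varphi$ is simplicial.

The group $\Sigma_n$ acts freely on $\Delta S_+(n,m)$ by renaming the letters. Its orbits are classified by the lengths $(l_1,\dots,l_m)$ of the $m$ words, and these lengths also index the summands $V^{\otimes l_1}\otimes\dots\otimes V^{\otimes l_m}$ of $(TV)^{\otimes m}$. Therefore $f\otimes v\mapsto\hat f(v)$ is a $\Sigma_m$-equivariant isomorphism
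\begin{equation}\label{words}
\bigoplus_{n\ge0}\ k[\Delta S_+(n,m)]\otimes_{\Sigma_n}V^{\otimes n}\ \cong\ (TV)^{\otimes m}\,.
\end{equation}
Starting from $SW=\bigoplus_m k\otimes_{\Sigma_m}W^{\otimes m}$ and applying \eqref{words} $q$ times, we get
$$
ST^qA\,\cong\bigoplus_{n_0,\dots,n_q}k\otimes_{\Sigma_{n_q}}k[\Delta S_+(n_{q-1},n_q)]\otimes_{\Sigma_{n_{q-1}}}\!\cdots\otimes_{\Sigma_{n_1}}k[\Delta S_+(n_0,n_1)]\otimes_{\Sigma_{n_0}}A^{\otimes n_0}.
$$
The same expression with all tensor products taken over $k$ is $C_q(A)$, and $\varphi$ is the canonical projection. This is the projection onto the coinvariants of \eqref{action}.
\end{proof}

\subsection{Averaging}\label{S3.2}
Assume now that $\Q\subseteq k$. For $x=(a;f_1,\dots,f_q)$, with $G$ as in \eqref{action}, and for $0\le i\le q$, put
\begin{align*}
e(x)&\,:=\,\frac1{|G|}\sum_{\sigma\in G}\ \sigma\cdot x\,,\\
h_i(x)&\,:=\,\frac1{|G|}\sum_{\sigma\in G}\ (a;\,f_1,\dots,f_i,\ \sigma_i,\ f^\sigma_{i+1},\dots,f^\sigma_q)\,.
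\end{align*}
The summands of $h_i(x)$ form the usual prism between $x$ and $\sigma\cdot x$: follow $x$ as far as $n_i$, cross over by $\sigma_i$, and continue along $\sigma\cdot x$.

\begin{proposition}\label{P2}
The operator $h=\sum_i(-1)^ih_i$ satisfies $\,\partial h+h\partial=e-\id\,$ on $C(A)$.
\end{proposition}

\begin{proof}
We have the following identities on $C_q(A)$:
\begin{gather}
d_0h_0=e\,,\qquad d_{q+1}h_q=\id\,,\qquad d_ih_i=d_ih_{i-1}\quad(1\le i\le q)\,,\label{h1}\\
d_jh_i=h_{i-1}d_j\quad(j<i)\,,\qquad d_jh_i=h_id_{j-1}\quad(j>i+1)\,.\label{h2}
\end{gather}
The first two are read off from the definitions. The third holds summand by summand, because $f_i^\sigma\sigma_{i-1}=\sigma_if_i$. For $j<i$, the face $d_j$ acts only on $a,f_1,\dots,f_i$, which do not involve $\sigma$. For $j>i+1$, it either drops $f_q^\sigma$ (if $j=q+1$) or forms the composite $f_j^\sigma f_{j-1}^\sigma=\sigma_j(f_jf_{j-1})\sigma_{j-2}^{-1}$. In all these cases the resulting summand does not depend on the permutation of the deleted object. The average over $G$ is therefore the average over the remaining factors of $G$, which proves \eqref{h2}.

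Now expand $\partial h=\sum_{i,j}(-1)^{i+j}d_jh_i$. By \eqref{h1}, the terms with $j=i$ and $j=i+1$ telescope to $e-\id$. By \eqref{h2}, the other terms add up to $-h\partial$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The first assertion is Proposition~\ref{P1}. By that proposition, $\varphi$ is surjective, $\varphi e=\varphi$, and $e=\psi\varphi$ for a unique linear map $\psi:K_q(A)\to C_q(A)$. It follows that $\varphi\psi=\id$. By Proposition~\ref{P2}, $e$ is a chain map homotopic to the identity. Since $\varphi$ is a surjective chain map, $\psi$ is a chain map too, and so it is a homotopy inverse of $\varphi$.
\end{proof}

\subsection{Comparison with the map $\SR$}\label{S3.3}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $R\to A$ be a semi-free resolution, and consider the diagram of simplicial algebras
$$
\begin{CD}
C(A) @<<< C(R) @>{c}>> R_{\ab}\\
@V{\varphi}VV @V{\varphi}VV @|\\
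K(A) @<<< K(R) @>{\varepsilon}>> R_{\ab}
\end{CD}
$$
The left square commutes by naturality. The right square commutes because $c$ and $\varepsilon\varphi$ both multiply together all tensor factors in $R_{\ab}$. The vertical maps are weak equivalences by Theorem~\ref{T2} and $(*)$, and the bottom maps are weak equivalences by Lemma~\ref{L2}. Hence the top row, which is \eqref{zigzag}, consists of weak equivalences of simplicial algebras. Therefore $\SR(A)_*$ is an isomorphism of graded algebras. Under the identification $\pi_*K(A)\cong\HR_*(A,k)$ given by the bottom row, it is induced by $\varphi$, and its inverse is induced by the averaging map $\psi$.
\end{proof}

\end{document}
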